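\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{exegesis}[theorem]{Exegesis}
\numberwithin{equation}{section}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Def}[1]{\textbf{\emph{#1}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Inj}{\mathbf{Inj}}
\newcommand{\Bag}{\mathbf{Bag}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Ltr}{{\blacktriangleright}}
\newcommand{\Next}{\kw{next}}
\newcommand{\wait}{\kw{wait}}
\newcommand{\T}{\kw{T}}
\newcommand{\F}{\kw{F}}
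\newcommand{\D}{\kw{D}}
\newcommand{\Heap}{\kw{Heap}}
\newcommand{\Rf}{\kw{ref}}
\newcommand{\Int}{\kw{Int}}
\newcommand{\ret}{\kw{ret}}
\newcommand{\step}{\kw{step}}
\newcommand{\get}{\kw{get}}
\newcommand{\set}{\kw{set}}
\newcommand{\alloc}{\kw{alloc}}
\newcommand{\map}{\kw{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\run}[2]{\langle #1\mid #2\rangle}

\title{Univalent reference types, one heap at a time\\[1ex]
\large An elementary soundness proof and the scope of representation independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sterling, Gratzer, and Birkedal model general reference types in impredicative
guarded homotopy type theory, where univalence yields laws of allocation
permutation and representation independence. We give a short, self-contained
soundness proof for their model, using one instance of the Yoneda lemma, the lens
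laws, and two inductions on isomorphisms. We also show that their main theorem
needs a correction. Representation independence holds for isomorphisms that do
not depend on the current world, including all closed ones. In its printed form,
which allows any dependence on the context, it forces the later modality to be
trivial. Every other part of the theorem is proved as stated.
\end{abstract}

\section{Introduction}

Since Moggi~\cite{moggi}, to model an effectful language has meant to do two
things: construct a strong monad carrying the operations of the language, and
check its equations. For dynamically allocated store both tasks appear to demand
much bookkeeping, because everything must vary naturally as the heap grows. We
show that in the univalent model of Sterling, Gratzer, and Birkedal~\cite{sgb24}
both can be carried out by running programs on a single heap.

\subsection{Possible worlds and guarded models of higher-order store}

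In the possible worlds models of Plotkin and Power~\cite{pp},
Levy~\cite{levy}, and Kammar et al.~\cite{klms}, a type is a functor on a
category of heap layouts. If layouts are to be labelled by semantic types, the
definition becomes circular, and guarded recursion~\cite{bmss} is used to solve
it. Sterling et al.~\cite{sgb22} combined guarded recursion with an
impredicative universe to define a state monad over such worlds. They then
rebuilt the model in univalent foundations~\cite{sgb24}, and the main theorem of
that paper is our subject.

Their argument uses a Hofmann--Streicher 2-functor to define references. It
obtains the monad from three enriched adjunctions between four functor
categories, each with a version indexed by contexts. For the ordinary equations
it refers to the model of~\cite{sgb22}, whose worlds and references are
different, and it treats the two univalent laws in a sentence each. We know of no
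other proof.

\subsection{Computations as functions of the current heap}

We keep the model and verify it directly, in three steps.
\begin{enumerate}
\item A natural map into $\T A$ is the same as an \emph{arbitrary} function of a
  world, an environment, and a heap. Thus no operation needs a naturality check,
  and the strong monad laws can be checked on the generators of a free algebra.
\item A reference splits the heap as a product $\Ltr AV\times(\text{the rest})$.
  Once this is known, the equations for reading and writing no longer involve
  labels or transport.
\item Each univalent law is an induction on an isomorphism: of worlds in one
  case, and of types in the other.
\end{enumerate}
These ideas have precedents. The first is the elementary content of one of the
adjunctions of~\cite{sgb24}, and resembles the currying used for full ground
store~\cite{klms,rklm}. The second views a reference as a
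\emph{lens}~\cite{foster}, an idea going back to Oles~\cite{oles}. The use of
univalence in the third is due to~\cite{sgb24}. Our treatment of steps follows
the proof that the guarded delay monad is commutative; see M\o gelberg and
Zwart~\cite{mz}.

\subsection{Global and local changes of representation}

\emph{In one respect we prove less than is stated in~\cite{sgb24}, because the
statement fails there.} Representation independence says that the contents of a
fresh cell may be recoded along an isomorphism $\sigma\cong\tau$. The printed
rule lets this isomorphism depend on a context $\Gamma$. Semantically it is then
defined only on the extensions of the current world, and may depend on the
locations of that world. Cells, however, are labelled by types defined on
\emph{all} worlds, and univalence identifies labels only along isomorphisms of
these.

Theorem~\ref{thm:main} proves the rule, in any context, whenever the isomorphism
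is the restriction of a global one. This covers every closed isomorphism, and in
particular the negation of integers used in the case study of~\cite{sgb24}.
Theorem~\ref{thm:counter} gives an instance of the unrestricted rule whose
validity implies $\Ltr\varnothing$. Hence no proof of the unrestricted statement
is possible unless its hypotheses already make guarded recursion degenerate. We
have not found this observation in the literature.

\section{A monadic language with univalent reference types}\label{sec:lang}

The language of~\cite{sgb24} is a simply typed $\lambda$-calculus with products,
a monad $\T$, and reference types. We include the type $\Int$ of integers with
its usual arithmetic, in which the case study of that paper is carried out.
Besides $\ret\,e$ and $x\gets e;e'$, there are operations
\[
\alloc:\sigma\to\T(\Rf\,\sigma),\quad
\get:\Rf\,\sigma\to\T\sigma,\quad
\set:\Rf\,\sigma\to\sigma\to\T1,\quad
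\step:\T1,
\]
and a term $\kw{rec}\,f\,x.\,e:\sigma\to\T\tau$ for each
$f:\sigma\to\T\tau,\,x:\sigma\vdash e:\T\tau$. We write $\map$ for the action of
$\T$ on functions.

\subsection{The equations of general store}\label{sec:eqs}

The theory has the $\beta\eta$-laws, the monad laws, and the following equations
in any context.
\begin{align}
(\kw{rec}\,f\,x.\,e)\,a&\equiv\step;\,e[(\kw{rec}\,f\,x.\,e)/f,\,a/x]\tag{R}\\
x\gets e;\,\step;\,e'&\equiv\step;\,x\gets e;\,e'\tag{C}\\
\set\,r\,a;\,\get\,r&\equiv\step;\,\set\,r\,a;\,\ret\,a\tag{S1}\\
x\gets\alloc\,a;\,\set\,x\,a';\,\ret\,x&\equiv\alloc\,a'\tag{S2}\\
\set\,r\,a;\,\set\,r\,a'&\equiv\set\,r\,a'\tag{S3}\\
x\gets\get\,r;\,y\gets\get\,r';\,\ret\langle x,y\rangle&\equiv
y\gets\get\,r';\,x\gets\get\,r;\,\ret\langle x,y\rangle\tag{S4}\\
x\gets\get\,r;\,\set\,r\,x;\,\ret\,x&\equiv\get\,r\tag{S5}\\
\get\,r;\,e&\equiv\step;\,e\tag{S6}
\end{align}

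\subsection{The univalent equations}

\Def{Allocation permutation} is the equation
\[
x\gets\alloc\,a;\,y\gets\alloc\,b;\,\ret\langle x,y\rangle\equiv
y\gets\alloc\,b;\,x\gets\alloc\,a;\,\ret\langle x,y\rangle.\tag{AP}
\]
\Def{Representation independence} takes $\Gamma\vdash a:\sigma$ and terms
$\Gamma\vdash f^+:\sigma\to\tau$ and $\Gamma\vdash f^-:\tau\to\sigma$ that are
mutually inverse in context $\Gamma$. It concludes, at the type
$\kw{Cell}\,\sigma=\T\sigma\times(\sigma\to\T1)$, that
\[
x\gets\alloc\,a;\,\ret\langle\get\,x,\set\,x\rangle\equiv
x\gets\alloc\,(f^+a);\,\ret\langle\map\,f^-(\get\,x),\,\set\,x\circ f^+\rangle.
\tag{RI}
\]

\section{Soundness in univalent foundations}\label{sec:model}

We work in homotopy type theory~\cite{hott} with a later modality. Throughout,
$\UU$ is a univalent Martin-L\"of universe that is closed under $\Ltr$ and
contains the category $\Inj$ of finite sets and injections. We fix a
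$\UU$-small subuniverse $\Sm\subseteq\UU$ that contains $\mathbb N$ and is closed
under $\Sigma$ and $\Ltr$. We write $\Set$ for the sets in $\Sm$, and assume that
every $X:\UU$ has a reflection $X\to\|X\|$ in $\Set$. These are the hypotheses of
the main theorem of~\cite{sgb24}.

A reflective subuniverse contains $1$ and is closed under identity types and
under products indexed by any type in $\UU$~\cite[\S1.3]{rss}. So $\Set$ contains
$\varnothing\simeq(0=1)$, and it contains $A+B$, the sum over $\mathbb N$ of
$A,B,\varnothing,\varnothing,\dots$. In particular it contains $\ZZ$ and all
finite sets.

\subsection{Guarded domains}

As in~\cite{sgb24}, $\Ltr$ obeys the rules for delayed substitutions
of~\cite{gdtt,bm}. Unused bindings may be dropped, independent bindings may be
exchanged, and
\begin{gather*}
\Next[x\gets a]\,x=a,\qquad
\Next[\xi,x\gets\Next[\xi]\,a]\,t=\Next[\xi]\,t[a/x],\\
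\Next[\xi]\,\Next[\xi']\,t=\Next[\xi']\,\Next[\xi]\,t
\quad\text{for independent $\xi,\xi'$.}
\end{gather*}
The modality is left exact, meaning
$(\Next[\xi]\,a=\Next[\xi]\,b)\simeq\Ltr[\xi](a=b)$, so it preserves $n$-types.
Each $f:\Ltr X\to X$ has a unique \emph{guarded fixed point} $x=f(\Next\,x)$.
Taking $\xi'$ empty in the commutation rule gives
$\Next[x\gets a]\,\Next\,x=\Next\,a=\Next[x\gets a]\,a$, and therefore
\begin{equation}\label{eq:star}
\Ltr[x\gets a]\,(\Next\,x=a).
\end{equation}

A \Def{domain} is an $E:\Set$ with a map $\vartheta:\Ltr E\to E$. Write
$\wait[\xi]\,t=\vartheta(\Next[\xi]\,t)$ and $\delta t=\vartheta(\Next\,t)$. A
\Def{homomorphism} is a map commuting with $\vartheta$, and hence with every
$\wait[\xi]$ and with $\delta$. The commutation rule gives
\begin{equation}\label{eq:comm}
\wait[\xi]\,\wait[\xi']\,t=\wait[\xi']\,\wait[\xi]\,t.
\end{equation}
With $\xi'$ empty, this says that \emph{$\delta$ is itself a homomorphism}.

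For $X:\UU$, a guarded fixed point in $\Set$ gives a domain
$\D X\simeq\|X\|+\Ltr\D X$, whose $\vartheta$ is the right injection. Let
$\eta:X\to\D X$ be the reflection followed by the left injection. We call the
elements $\eta x$ \Def{generators}.

\begin{lemma}\label{lem:free}
Let $E$ be a domain. Every function $X\to E$ extends along $\eta$ to a unique
homomorphism $\D X\to E$. For every function $\Phi:E\to E$ there is a unique $t$
with $t=\delta(\Phi t)$.
\end{lemma}
\begin{proof}
The given function factors uniquely through some $k:\|X\|\to E$. A homomorphic
extension is then a $g$ with $g(\kw{inl}\,y)=ky$ and
$g(\kw{inr}\,d)=\wait[x\gets d]\,gx$, which is a guarded fixed point equation for
$g$. Likewise $t=\delta(\Phi t)$ says that $t$ is the guarded fixed point of
$d\mapsto\wait[x\gets d]\,\Phi x$.
\end{proof}

\subsection{Worlds, references, and heaps}

For a 1-type $X$, an object $V$ of $\Bag(X)$ is a finite set $|V|$ of
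\emph{locations} with a \emph{labelling} $\partial_V:|V|\to X$. A morphism
$v:V\to W$ is an injection with a path $\partial_W\circ v=\partial_V$. By
univalence, paths between objects are exactly isomorphisms.

\begin{construction}[Worlds]
A guarded fixed point in the 1-types of $\UU$ gives a type $E$ equal to the type
of functors $\Bag(\Ltr E)\to\Set$. This type of functors lies in $\UU$ because
$\Inj$ and $\Sm$ do. Put $\WW=\Bag(\Ltr E)$ and $\PP=\Fun(\WW,\Set)$, so that a
label is a delayed object of $\PP$.
\end{construction}

Categories of functors into $\Set$ are univalent~\cite[Theorem 9.2.5]{hott}. In
both $\WW$ and $\PP$ we may therefore use \Def{isomorphism induction}: a
statement about all isomorphisms out of a given object need only be checked at
the identity.

We write $v\cdot a$ for the action of a functor, and $A|_V$ for the restriction
of $A:\PP$ to $V/\WW$. A natural map $\alpha:A|_V\to B|_V$ has components
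$\alpha_v:AW\to BW$ for $v:V\to W$, and restricts by
$(v\cdot\alpha)_w=\alpha_{wv}$. Such maps form an object $(A\Rightarrow B)V$ of
$\Set$, by the closure properties above. Thus $\PP$ is cartesian closed, with the
usual exponentials and pointwise products. We interpret $\Int$ by the constant
functor $\ZZ$.

\begin{construction}[References and heaps]\label{con:ref}
Define
\[
\Rf\,A\,V=\sum_{\ell:|V|}\Ltr[X\gets\partial_V\ell]\,(X|_V\cong A|_V),
\qquad
\Heap\,V=\prod_{\ell:|V|}\Ltr[X\gets\partial_V\ell]\,XV.
\]
Both lie in $\Set$. A morphism $v:V\to W$ acts on a reference by moving $\ell$ to
$v\ell$ and restricting the delayed isomorphism. It acts on an element $c$ of the
$\ell$th factor of $\Heap\,V$ by
$v\cdot c=\Next[X\gets\partial_V\ell,\,x\gets c]\,(v\cdot x)$, giving an element
of the $v\ell$th factor of $\Heap\,W$. In both cases the path in $v$ identifies
the two labels. (In~\cite{sgb24} the isomorphism $X|_V\cong A|_V$ is written as
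an identification, which is equivalent by univalence.)
\end{construction}

\subsection{The monad, steps, and recursion}

For $A:\PP$ put
\[
\F A\,V=\D\Big(\sum_{W:\WW}\Heap\,W\times\WW(V,W)\times AW\Big),\qquad
\T A\,U=\prod_{V:\WW}\WW(U,V)\to\Heap\,V\to\F A\,V.
\]
We write generators as $\eta(k,v,a)$, leaving $W$ implicit. For $v:V\to W$, let
$v^*:\F A\,W\to\F A\,V$ be the homomorphism with $v^*\eta(k,w,a)=\eta(k,wv,a)$.
Then $\id^*=\id$ and $(wv)^*=v^*w^*$ by Lemma~\ref{lem:free}. The functor $\T A$
acts by $(w\cdot m)(u,h)=m(uw,h)$.

\begin{lemma}[Running a computation]\label{lem:run}
Natural maps $t:\Gamma\to\T A$ correspond bijectively to arbitrary families of
elements $t\run\gamma h:\F A\,V$, indexed by $V:\WW$, $\gamma:\Gamma V$, and
$h:\Heap\,V$.
\end{lemma}
\begin{proof}
Put $t\run\gamma h=t(\gamma)(\id,h)$. Naturality forces
$t(\gamma)(u,h)=t\run{u\cdot\gamma}h$, and this formula defines a natural map
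from any family.
\end{proof}

From now on we define and compare computations only through these families.

\begin{construction}[Return and bind]\label{con:bind}
For $s:\Gamma\times A\to\T B$ and $\gamma:\Gamma V$, let
$s^\sharp_\gamma:\F A\,V\to\F B\,V$ be the homomorphism with
\[
s^\sharp_\gamma\,\eta(k,v,a)=v^*\big(s\run{v\cdot\gamma,a}k\big).
\]
For $t:\Gamma\to\T A$, define
\[
\ret\run ah=\eta(h,\id,a),\qquad
(x\gets t;s)\run\gamma h=s^\sharp_\gamma\big(t\run\gamma h\big).
\]
\end{construction}

\begin{lemma}\label{lem:monad}
These operations commute with substitution in $\Gamma$ and satisfy the monad
laws. That is, they form a strong monad in Kleisli form~\cite{mu}.
\end{lemma}
\begin{proof}
For a natural $\rho:\Delta\to\Gamma$, the homomorphisms
$(s\circ(\rho\times A))^\sharp_d$ and $s^\sharp_{\rho d}$ agree on generators,
which gives substitution. The unit laws follow from
\[
s^\sharp_\gamma\,\eta(h,\id,a)=s\run{\gamma,a}h,\qquad
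\ret^\sharp_\gamma\,\eta(k,v,a)=v^*\eta(k,\id,a)=\eta(k,v,a).
\]
For associativity, let $q:\Gamma\times B\to\T C$. Checking on generators gives
$q^\sharp_\gamma\circ v^*=v^*\circ q^\sharp_{v\cdot\gamma}$. Hence
$q^\sharp_\gamma\circ s^\sharp_\gamma$ and $(y\gets s;q)^\sharp_\gamma$ both send
$\eta(k,v,a)$ to $v^*q^\sharp_{v\cdot\gamma}(s\run{v\cdot\gamma,a}k)$, and so
they are equal.
\end{proof}

\begin{exegesis}\label{exe:same}
This is the strong monad $\kw U\circ\F$ of~\cite{sgb24}. The formulas on objects
are the same. Transposing $s$ across the three adjunctions used there, in context
$\Gamma$, first evaluates it at identities as in Lemma~\ref{lem:run}, then
extends it to triples $(k,v,a)$ using $v^*$, and finally extends it to a
homomorphism. The result is $s^\sharp$, and the transpose of $\ret$ is the
identity. So the units and binds agree as well.
\end{exegesis}

\begin{construction}[Steps and recursion]\label{con:rec}
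By Lemma~\ref{lem:run}, each set $\PP(\Gamma,\T A)$ is a product of domains, and
so is a domain. Put $\step=\delta(\ret\,{*})$. Since homomorphisms commute with
$\delta$, we have
\begin{equation}\label{eq:step}
(\step;t)=\delta t.
\end{equation}
Given $e:\Gamma\times(A\Rightarrow\T B)\times A\to\T B$, Lemma~\ref{lem:free}
provides a unique $t:\Gamma\times A\to\T B$ with $t=\delta(e[\lambda x.t/f])$.
Put $\kw{rec}\,f\,x.\,e=\lambda x.t$. By uniqueness this commutes with
substitution. It also agrees with the combinator of~\cite{sgb24}, a guarded fixed
point whose unfolding is the same equation.
\end{construction}

\subsection{Store operations}

Let $r=(\ell,\phi):\Rf\,A\,V$. The map
\[
c\mapsto\Next[X\gets\partial_V\ell,\,\psi\gets\phi,\,x\gets c]\,\psi_{\id}\,x
\]
is an equivalence from the $\ell$th factor of $\Heap\,V$ to $\Ltr AV$. Its
inverse is given by the same formula with $\psi_{\id}^{-1}$. As $|V|$ has
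decidable equality, $r$ thus exhibits $\Heap\,V$ as the product of $\Ltr AV$ and
the remaining factors. Write $h(r)$ for the first component of $h$, and
$h[r\mapsto b]$ for the result of replacing it by $b$. As in any product, the
\Def{lens laws} hold:
\[
h[r\mapsto b](r)=b,\qquad
h[r\mapsto b][r\mapsto b']=h[r\mapsto b'],\qquad
h[r\mapsto h(r)]=h.
\]

Let $V+A$ be $V$ with one new location labelled $\Next\,A$, and let $j:V\to V+A$
be the inclusion. Let $\nu:\Rf\,A\,(V+A)$ be the new location paired with
$\Next\,\id$. For $h:\Heap\,V$ and $a:AV$, let $h+a$ be the heap on $V+A$ that
holds $j\cdot(h\ell)$ at each old location $\ell$ and $\Next(j\cdot a)$ at the
new one. The equivalence determined by $\nu$ is the identity.

\begin{construction}[Reading, writing, and allocating]\label{con:store}
Using Lemma~\ref{lem:run}, define
\begin{align*}
\get\run rh&=\wait[x\gets h(r)]\,\eta(h,\id,x),\\
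\set\run{r,a}h&=\eta(h[r\mapsto\Next\,a],\id,{*}),\\
\alloc\run ah&=\eta(h+a,j,\nu).
\end{align*}
These are the formulas of~\cite{sgb24} at the identity morphism, so they define
the same natural maps.
\end{construction}

Substituting into Construction~\ref{con:bind}, and writing $r$ and $a$ also for
their values at $\gamma$, we obtain three rules for running a program:
\begin{equation}\label{eq:run}
\begin{aligned}
(x\gets\get\,r;s)\run\gamma h&=\wait[x\gets h(r)]\,s\run{\gamma,x}h,\\
(\set\,r\,a;t)\run\gamma h&=t\run\gamma{h[r\mapsto\Next\,a]},\\
(x\gets\alloc\,a;s)\run\gamma h&=j^*\big(s\run{j\cdot\gamma,\nu}{h+a}\big).
\end{aligned}
\end{equation}

\subsection{The main theorem}

\begin{definition}
A map $f:\Gamma\to(A\Rightarrow B)$ in $\PP$ is a \Def{global isomorphism} if for
every $V$ and $\gamma:\Gamma V$ there merely exists an isomorphism $i:A\cong B$
in $\PP$ with $f(\gamma)=i|_V$.
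\end{definition}

\begin{theorem}\label{thm:main}
Under the hypotheses at the start of Section~\ref{sec:model}, the language of
Section~\ref{sec:lang} has a model in which:
\begin{enumerate}
\item contexts and types denote objects of $\PP=\Fun(\WW,\Set)$, and terms denote
  morphisms;
\item reference types are given by Construction~\ref{con:ref};
\item the monad is $\T=\kw U\circ\F$, as in Construction~\ref{con:bind} and
  Exegesis~\ref{exe:same};
\item recursion and the store operations are given by
  Constructions~\ref{con:rec} and~\ref{con:store}.
\end{enumerate}
The model satisfies all equations of Section~\ref{sec:eqs} and \textup{(AP)}. It
satisfies \textup{(RI)} whenever $\sem{f^+}$ is a global isomorphism. This is the
case if $f^\pm$ are typed and mutually inverse in the empty context or, more
generally, in a part of $\Gamma$ whose types are built from $1$, $\Int$,
$\times$, and $\to$.
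\end{theorem}

\begin{proof}
The category $\PP$ is cartesian closed, $\T$ is a strong monad by
Lemma~\ref{lem:monad}, and all term formers commute with substitution. This gives
the interpretation, the $\beta\eta$-laws, and the monad laws. For the other
equations, fix $V$, $\gamma$, and $h$, and run both sides using \eqref{eq:step}
and \eqref{eq:run}.

\medskip\noindent\emph{Recursion and steps.}
Equation (R) holds by Construction~\ref{con:rec}. For (C), the maps
$(\step;s)^\sharp_\gamma$ and $\delta\circ s^\sharp_\gamma$ are both
homomorphisms. They agree on generators because $v^*$ commutes with $\delta$, so
they are equal.

\medskip\noindent\emph{Store equations.}
Put $h'=h[r\mapsto\Next\,a]$. Each line below equates the two sides of the law
named.
\begin{align*}
&\text{(S1)}&\wait[x\gets h'(r)]\,\eta(h',\id,x)&=\delta\,\eta(h',\id,a)\\
&\text{(S2)}&\eta\big((h+a)[\nu\mapsto\Next(j\cdot a')],j,\nu\big)
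  &=\eta(h+a',j,\nu)\\
&\text{(S3)}&\eta(h'[r\mapsto\Next\,a'],\id,{*})
  &=\eta(h[r\mapsto\Next\,a'],\id,{*})\\
&\text{(S4)}&\wait[x\gets h(r)]\,\wait[y\gets h(r')]\,z
  &=\wait[y\gets h(r')]\,\wait[x\gets h(r)]\,z\\
&\text{(S5)}&\wait[x\gets h(r)]\,\eta(h[r\mapsto\Next\,x],\id,x)
  &=\wait[x\gets h(r)]\,\eta(h,\id,x)\\
&\text{(S6)}&\wait[x\gets h(r)]\,e\run\gamma h&=\delta(e\run\gamma h)
\end{align*}
Lines (S1) and (S3) are the first two lens laws, and (S2) holds by the definition
of $h+a'$. Line (S4), where $z=\eta(h,\id,(x,y))$, is \eqref{eq:comm}. In (S5),
use \eqref{eq:star} to replace $\Next\,x$ by $h(r)$ and apply the third lens law.
Line (S6) drops an unused binding.

\medskip\noindent\emph{Allocation permutation.}
For an isomorphism of worlds $i:W\to W'$ and $k:\Heap\,W$, define $i\cdot k$ by
$(i\cdot k)(i\ell)=i\cdot(k\ell)$. Isomorphism induction gives
\begin{equation}\label{eq:iso}
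\eta(k,u,c)=\eta(i\cdot k,\,iu,\,i\cdot c).
\end{equation}
The left side of (AP) runs to $\eta(k,u,c)$, where $u:V\to(V+A)+B$ is the
inclusion. The heap $k$ holds $u\cdot(h\ell)$ at each old location $\ell$, and
holds $\Next(u\cdot a)$ and $\Next(u\cdot b)$ at the two new ones. The value $c$
consists of these two locations, each paired with $\Next\,\id$. The right side
has the same description in terms of the inclusion $u':V\to(V+B)+A$. Let $i$ be
the bijection between the two worlds that fixes $V$ and matches the new
$A$-locations and the new $B$-locations. It preserves labels by reflexivity, and
$iu=u'$. So it carries the first description to the second, and \eqref{eq:iso}
applies.

\medskip\noindent\emph{Representation independence.}
Write $A=\sem\sigma$ and $B=\sem\tau$. The goal is an equation in a set, so we may
choose $i:A\cong B$ with $\sem{f^+}\gamma=i|_V$. The premises then give
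$\sem{f^-}\gamma=i^{-1}|_V$. The equation to be proved now depends only on
$V,h,A$, the value $a:AV$, and the pair $(B,i)$, and it makes sense for every
such pair. By isomorphism induction in $\PP$ we may take $B=A$ and $i=\id$. The
two sides then coincide, since $\map\,\id=\id$.

\medskip\noindent\emph{The syntactic criterion.}
Constant functors are closed under products. They are also closed under
exponentials, because $V/\WW$ has an initial object. So if $f^\pm$ are mutually
inverse in a context $\Delta$ of the stated form, every element of $\sem\Delta V$
is the image of an element $d$ at the empty world. That world is initial, so
$\sem{f^+}d$ is an isomorphism $A\cong B$ in $\PP$. By naturality, its
restriction to $V$ is the given value of $f^+$.
\end{proof}

\section{The failure of representation independence for local isomorphisms}

We now show that the side condition on (RI) cannot be dropped. The idea, familiar
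from nominal sets~\cite{pitts}, is to detect dependence on a location by swapping
it with another. Take
\begin{gather*}
\Gamma=(p:\Rf\,\Int\to\Int,\ r:\Rf\,\Int),\qquad
\sigma=\tau=\Rf\,\Int\times\Int,\\
a=\langle r,0\rangle,\qquad
f^+=f^-=\lambda\langle x,n\rangle.\,\langle x,\,p\,x-n\rangle.
\end{gather*}
The premises of (RI) follow from $m-(m-n)\equiv n$.

\begin{theorem}\label{thm:counter}
If this instance of \textup{(RI)} holds in the model, then $\Ltr\varnothing$.
\end{theorem}

\begin{proof}
Let $V$ have two locations $0$ and $1$, both labelled $\Next\,\ZZ$, and let $h$
hold $\Next\,0$ in each. Define $\gamma=(p,r)$ as follows. The reference $r$ is
$(0,\Next\,\id)$. For $v:V\to W$, the number $p_v(x)$ is $1$ if the location of
$x$ is $v0$, and is $0$ otherwise. This $p$ is natural because morphisms of
worlds are injective.

Write $A=\sem\sigma$ and $f=\sem{f^\pm}\gamma$, so that
$f_v(x,n)=(x,\,p_v(x)-n)$. As $f_{\id}(r,0)=(r,1)$, the two sides of (RI) run to
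\[
\eta\big(h+(r,0),\,j,\,(\get\,\nu,\dots)\big)
\quad\text{and}\quad
\eta\big(h+(r,1),\,j,\,(\map\,(j\cdot f)\,(\get\,\nu),\dots)\big),
\]
where we have omitted the setters.

For any $v:V\to W$, let $\pi_v:W\to W$ exchange $v0$ with $v1$ and fix the other
locations. This is a morphism of worlds, since $v$ supplies paths
$\partial_W(v0)=\Next\,\ZZ=\partial_W(v1)$. Using Lemma~\ref{lem:free}, define
homomorphisms
\begin{align*}
\kw{out}&:\F A\,W\to\D\ZZ,&\kw{out}\,\eta(k,w,(x,n))&=\eta\,n,\\
\kw{obs}&:\F(\kw{Cell}\,A)\,V\to\D\ZZ,&
\kw{obs}\,\eta(k,v,(m,s))&=\kw{out}\big((\pi_v\cdot m)(\id,k)\big).
\end{align*}
Thus $\kw{obs}$ renames the returned getter and runs it on the unchanged heap.

Put $\pi=\pi_j$. It fixes the new location, with the reflexive path on its label,
so $\pi\cdot\nu=\nu$. By naturality the two renamed getters are $\get\,\nu$ and
$\map\,(\pi j\cdot f)\,(\get\,\nu)$. After one step, the first returns
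$(j\cdot r,0)$ and the second returns $f_{\pi j}(j\cdot r,1)$. The location of
$j\cdot r$ is $j0$, whereas $\pi j0=j1$. Hence $p_{\pi j}(j\cdot r)=0$, and the
second result is $(j\cdot r,-1)$.

Applying $\kw{obs}$ to (RI) therefore gives $\delta(\eta\,0)=\delta(\eta(-1))$ in
$\D\ZZ\simeq\ZZ+\Ltr\D\ZZ$. Coproduct injections are embeddings and $\Ltr$ is
left exact, so $\Ltr(0=-1)$, that is, $\Ltr\varnothing$.
\end{proof}

The proposition $\Ltr\varnothing$ makes every type $\Ltr X$ contractible, so that
no read ever returns a value. It is false in presheaves on $\omega$~\cite{bmss},
on which the models proposed in~\cite{sgb24} are based.

\section{Conclusions and future work}

We have verified the univalent model of higher-order store from the Yoneda lemma,
the lens laws, and isomorphism induction. This proves the main theorem
of~\cite{sgb24} with a side condition on representation independence, and the
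theorem without a side condition would trivialize the later modality. We leave
two questions open.
\begin{enumerate}
\item To validate (RI) in all contexts, one could try labelling the cells of a
  world $V$ by functors on $V/\WW$. A world would then occur in the type of its
  own labels, and we have not constructed such a model.
\item Like the original theorem, ours assumes a guarded, univalent metatheory
  with an impredicative universe. We have not addressed the conjecture
  of~\cite{sgb24} that guarded cubical assemblies provide a non-trivial model of
  it.
\end{enumerate}

\end{document}
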